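\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Prop}[theorem]{Proposition}
\newtheorem{Cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\mc{\mathcal{C}}
\newcommand\ma{\mathcal{A}}
\newcommand\mh{\mathcal{H}}
\newcommand\mm{\mathcal{M}}
\newcommand\mr{\mathcal{R}}
\newcommand\mf{\mathcal{F}}
\newcommand\mU{\mathcal{U}}
\newcommand\fg{\mathfrak{g}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\End{\operatorname{End}}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\tr{\operatorname{tr}}
\newcommand\im{\operatorname{Im}}
\newcommand\udim{\operatorname{\underline{dim}}}

\begin{document}

\title{Hall modules for triangulated categories with duality}
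\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach a Hall module to every Hom-finite enhanced triangulated category with duality over a finite field of odd order. No boundedness or periodicity is assumed. The duality makes the Hall algebra a $*$-algebra, and the module is unitary. Root categories give faithful unitary representations of a class of non-compact real forms of quantum Kac--Moody algebras, and a realization of quantum symmetric spaces.
\end{abstract}

\maketitle

\section{Introduction}

The Hall algebra of a category records its extensions. Let $\ma$ be an abelian category whose groups $\Hom$ and $\Ext^1$ are finite. Its Hall algebra has a basis $\{u_X\}$ indexed by isomorphism classes and, in one of the usual normalizations, the product
$$u_Xu_Y=|\Hom(Y,X)|^{-1}\sum_{\delta\in\Ext^1(Y,X)}u_{L_\delta},$$
where $L_\delta$ is the middle term of $\delta$. Ringel \cite{Ringel} and Green \cite{Green} found the positive half of a quantum group inside the twisted Hall algebra of a quiver.

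The wish to obtain the other half led to triangulated categories. Peng and Xiao \cite{PX2000} recovered Kac--Moody Lie algebras from root categories. To\"en \cite{Toen} and Xiao--Xu \cite{XX} defined Hall algebras of triangulated categories in which $\Hom(X[i],Y)$ vanishes for large $i$. Xu and Chen \cite{XC} treated categories of odd period, where a square root replaces To\"en's alternating product. Bridgeland \cite{Bridgeland} realized the whole quantum group by $2$-periodic complexes, and Gorsky \cite{Gorsky} extended the method to Frobenius categories. Gorsky and Haiden \cite{GH} gave an intrinsic construction for Calabi--Yau categories of odd dimension. Finally, Chen, Ding and Xu \cite{CDX} constructed a Hall algebra, with a Cartan part, for every Hom-finite triangulated category over a finite field.

With the algebras in hand, one asks for their representations. For an exact category with duality, Young \cite{Young} constructed a Hall module spanned by the self-dual objects; see also Enomoto \cite{Enomoto}. For a quiver with involution, half of the quantum group acts on this module. The adjoint operators do not supply the other half: they lead to the reduced algebra of Enomoto and Kashiwara \cite{EK}. Moreover, many dualities exist only on a derived category. As Young points out, this already prevents torsion sheaves on a curve from acting on the Hall module of vector bundles.

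In this paper we construct Hall modules for triangulated categories. Let $\mc$ be a Hom-finite enhanced triangulated category with a duality $D$, over a field with $q$ elements, $q$ odd. We prove the following (Theorems \ref{module} and \ref{unitary}).

\medskip
\noindent\emph{The self-dual objects of $\mc$, labelled by a Cartan group, form a basis of a module $\mm(\mc)$ over the Hall algebra $\mh(\mc)$. The rule $X\mapsto DX[-1]$ defines an anti-involution $*$ of $\mh(\mc)$, and the basis is orthogonal for a positive definite Hermitian form with $(a\xi\,|\,\eta)=(\xi\,|\,a^*\eta)$.}
\medskip

No labels are needed for the algebras of To\"en and of Xu--Chen. In those cases the action is
$$u_X\,\xi_Y=q^{\{Y,X\}+\{X\}}\sum_{s}q^{r(s)}\,\xi_{|s|}.$$
Here $s$ runs over the finite set of self-dual filtered objects $|s|$ with subquotients $X,Y,DX$, the number $r(s)$ is the rank of a map $\Hom(Y,X)\to\Ext^1(DX,X)$, and the braces are explicit alternating sums of dimensions. Passing from $Y$ to $|s|$ is an algebraic surgery in the sense of Ranicki \cite{Ranicki}. In a triangulated category every surgery is undone by another surgery. This is why the adjoint operators lie in the Hall algebra itself, which is false for exact categories.

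As an application we study the root category of an acyclic quiver $Q$ with an involution $\sigma$ that reverses the arrows. It has an even and an odd duality, and the whole quantum group $U$ acts on both Hall modules.
\begin{itemize}
\item The even duality gives a unitary representation of the non-compact real form $E_i^*=-F_{\sigma i}$, $K_i^*=K_{\sigma i}$. It is faithful when $Q$ is connected and has invertible Cartan matrix (Theorem \ref{even}). This covers $\mathfrak{sl}(n,\mathbb R)$ and infinitely many Kac--Moody algebras of indefinite type.
\item For the odd duality, the zero object generates the module induced from a character of a coideal subalgebra of Letzter \cite{Letzter} and Kolb \cite{Kolb} (Theorem \ref{odd}). So this quantum symmetric space has an invariant positive definite form.
\end{itemize}
Unitary representations of non-compact quantum groups of finite type have been studied by other methods, for instance in \cite{GIK,VY}. Gaiotto and Teschner \cite[Section 7]{GT} expect, on physical grounds, that real forms act on completions of auxiliary modules. Our modules have this shape, but we do not compare the two pictures. Lu and Wang \cite{LW} realize coideal subalgebras as Hall algebras of other categories; here they appear as stabilizers of a vector.

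The algebra $\mh(\mc)$ is not new. It is that of \cite{CDX} with a more flexible group of labels, and the use of rank functions as labels is due to that paper. We also use the $2$-Segal property of flags \cite{DK}, its self-dual version \cite{HS,Young2}, and the description of surgeries as cobordisms \cite{Ranicki,CDH}. The difficulty is that the weights which these ideas suggest are divergent products. We replace them by finite ranks, and prove the necessary identities by truncating the mapping complexes. Unlike \cite{XX,XC,CDX}, we need an enhancement. The word ``unitary'' refers throughout to operators, in general unbounded, on a pre-Hilbert space.

\section{Hall modules arising from triangulated categories with duality}

Fix a finite field $k$ of odd order $q$. Let $\mc$ be an essentially small $k$-linear stable $\infty$-category, or equivalently a pretriangulated dg category. We write $[X,Y]$ for the mapping complex, $\Ext^i(X,Y)=H^i[X,Y]$ and $\Hom=\Ext^0$. We assume:
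\begin{enumerate}
\item every $\Ext^i(X,Y)$ is finite dimensional, and idempotents split;
\item $\mc$ has a duality $D$, that is, it is a homotopy fixed point for the action of the group $C_2$ by $\mc\mapsto\mc^{op}$ on $k$-linear stable $\infty$-categories.
\end{enumerate}
A pretriangulated dg category with duality satisfies (2). So does $\mc\times\mc^{op}$, for any $\mc$. Transposition is an involution of $[DX,X]$, with eigenspaces $[DX,X]^\pm$. By the Krull--Schmidt theorem, isomorphism classes embed in the split Grothendieck group $K$ of $\mc$.

\subsection{Flags and ranks}
A \emph{flag} of length $n$ is a diagram $F=(F_{ij})_{0\le i\le j\le n}$ with $F_{ii}=0$ in which all squares are bicartesian. Its subquotients are the $F_{i-1,i}$, and its total object is $|F|=F_{0n}$. A flag of length $2$ is a triangle $t=(X\to L\to Y)$, and we put $\partial t=X+Y-L\in K$. Let $t_X=(X\to0\to X[1])$.

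Flags of length $n$ form Waldhausen's space $S_n$, on which $C_2$ acts by $(DF)_{ij}=D(F_{n-j,n-i})$. A \emph{self-dual flag} is a point of $R_m=(S_{2m+1})^{hC_2}$, and a \emph{self-dual object} is a point of $R_0$. Since $q$ is odd, $\pi_0R_0$ is the set of isometry classes of symmetric isomorphisms $DY\to Y$, and $\pi_1(R_0,Y)$ is the isometry group $O(Y)$; see the proof of Lemma \ref{homotopy}.

For a fibre sequence of complexes $E'\to E\to E''$, let $c_j$ be the rank of $H^jE''\to H^{j+1}E'$. For a complex with a finite filtration, let $r_j$ be the sum of the numbers $c_j$ over the steps of the filtration, and put $r=r_0$. A triangle $t=(X\to L\to Y)$ gives two-step filtrations $[W,t]$ of $[W,L]$ and $[t,W]$ of $[L,W]$. It also gives a filtration $[Dt,t]$ of $[DL,L]$ which is stable under transposition and has subquotients
$$[DX,X],\qquad [DX,Y]\oplus[DY,X],\qquad [DY,Y].$$
Put $\tr_j(t)=r_j([Dt,t]^+)-r_j([Dt,t]^-)$ and $\tr=\tr_0$.

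If $H^iE=0$ for $i\ll0$, we call $E$ \emph{bounded} and set $\langle E\rangle=\sum_{i\le0}(-1)^i\dim H^iE$. For a fibre sequence of bounded complexes,
\begin{equation}\label{c0}
c_0=\langle E'\rangle+\langle E''\rangle-\langle E\rangle .
\end{equation}
Suppose that all mapping complexes are bounded. Write $\langle Y,X\rangle=\langle[Y,X]\rangle$, $\langle X\rangle_\pm=\langle[DX,X]^\pm\rangle$ and $\vartheta(X)=\langle X\rangle_+-\langle X\rangle_-$. Then $\vartheta$ is additive on direct sums, and \eqref{c0} gives
\begin{equation}\label{bounded}
r[W,t]=\langle W,\partial t\rangle,\qquad r[t,W]=\langle\partial t,W\rangle,\qquad \tr(t)=\vartheta(\partial t).
\end{equation}

The next lemma lets us use these formulas in general. A flag of length $n$ is the same as an exact functor to $\mc$ from the perfect derived category of the linearly oriented quiver $A_n$. The flag is self-dual when this functor preserves duality, the source carrying the duality that reverses the universal flag. Hence finitely many flags, together with their duals, define a duality preserving functor $f:\mU=\operatorname{perf}(A)\to\mc$, where $A$ is a finite product of path algebras. Every complex that we attach to these flags is obtained from the symmetric bilinear functor
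$$B(V,W)=[fDV,fW]$$
by evaluating at objects of $\mU$ and taking cones and eigenspaces. The same constructions make sense for any symmetric bilinear functor on $\mU$. By a \emph{rank} we mean the rank of a map between cohomology groups obtained in this way.

\begin{lemma}\label{cutoff}
A linear relation between finitely many ranks holds for $B$ if it holds for all symmetric bilinear functors on $\mU$ whose values are bounded and have finite dimensional cohomology groups.
\end{lemma}
\begin{proof}
A symmetric bilinear functor on $\mU$ is a complex of modules over the algebra $(A\otimes A)\rtimes C_2$. The truncation $B_N=\tau_{\ge-N}B$ is another one, and its values are bounded. Each complex under consideration is built from finitely many shifts of $B(A,A)$ by cones and direct summands. So, in any fixed degree, $B\to B_N$ induces an isomorphism on its cohomology once $N$ is large. The finitely many ranks are therefore the same for $B$ and $B_N$.
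\end{proof}

We refer to the situation of the lemma as \emph{the bounded case}.

\subsection{Regularizations}
\begin{definition}\label{reg}
A \emph{regularization} of $\mc$ consists of the following data.

(a) An abelian group $\Lambda$ with an involution $D$, and a function $\kappa$ from isomorphism classes of triangles to $\Lambda$. It is additive on direct sums, vanishes on split triangles, and commutes with $D$. For every flag $F$ of length $3$ it satisfies
\begin{equation}\label{octahedron}
\kappa(F_{012})+\kappa(F_{023})=\kappa(F_{123})+\kappa(F_{013}),
\end{equation}
where $F_{ijl}=(F_{ij}\to F_{il}\to F_{jl})$. We put $G=K\oplus\Lambda$ and $\rho(t)=(-\partial t,\kappa(t))\in G$.

(b) A biadditive map $\{\,,\}:G\times G\to\mathbb R$ and an additive map $\psi:G\to\mathbb R$ with
\begin{enumerate}
\item[(R1)] $\{Dx,Dy\}=\{y,x\}$;
\item[(R2)] $\{(W,\mu),\rho(t)\}=r[W,t]$;
\item[(R3)] $\psi(\rho(t))=\tr(t)$.
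\end{enumerate}
\end{definition}

By (R1) and (R2) we also have $\{\rho(t),(W,\mu)\}=r[t,W]$. We set
$$\{x\}=\tfrac12\big(\{Dx,x\}-\psi(x)\big),\qquad\text{so that}\qquad \{x+y\}=\{x\}+\{y\}+\{Dx,y\}.$$
For a flag $F$ of length $n$, let $\kappa(F)$ and $\rho(F)$ be the sums over the triangles $F_{ijl}$ in a triangulation of the polygon with vertices $0,\dots,n$. Any two triangulations are joined by flips, so by \eqref{octahedron} the choice does not matter.

Let $t=(X\to L\to Y)$, and let $t'=(L\to Y\to X[1])$ be its rotation. Apply \eqref{octahedron} to the flag with $(F_{01},F_{02},F_{03})=(X,L,Y)$. Here $F_{123}$ splits, and $F_{013}$ is the sum of $t_X$ and a split triangle. This gives the first of the following formulas, and three applications of it give the second:
\begin{equation}\label{rotation}
\kappa(t)+\kappa(t')=\kappa(t_X),\qquad \kappa(t)+\kappa(t[1])=\kappa(t_X)-\kappa(t_L)+\kappa(t_Y).
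\end{equation}

\begin{Prop}\label{existence}
Every $\mc$ has a canonical regularization.
\end{Prop}
\begin{proof}
Let $\Lambda_{\mathrm{univ}}$ be the group generated by isomorphism classes of triangles, subject to additivity on direct sums, vanishing on split triangles and \eqref{octahedron}. The map $\partial$ is defined on it. By \eqref{bounded} and Lemma \ref{cutoff}, the functions $r[W,-]$, $r[-,W]$ and $\tr$ respect the relations, and $r[\partial\mu,\lambda]=r[\mu,\partial\lambda]$ for all $\lambda,\mu\in\Lambda_{\mathrm{univ}}$. Put
$$\{(Y,\mu),(X,\lambda)\}=r[Y,\lambda]+r[\mu,X]+r[\partial\mu,\lambda],\qquad\psi(X,\lambda)=\tr(\lambda).$$
Then (R3) is clear, and (R1), (R2) follow from $r[\partial\mu,\lambda]=r[\mu,\partial\lambda]$.
\end{proof}

This form, and the identity just used, are those of \cite[Proposition 2.2 and Theorem 3.2]{CDX}. Often a much smaller $\Lambda$ is enough.

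\begin{example}\label{examples}
(1) If all mapping complexes are bounded, \eqref{bounded} shows that we may take $\Lambda=0$, $\{Y,X\}=-\langle Y,X\rangle$ and $\psi=-\vartheta$. Then $\{X\}=-\langle X\rangle_-$.

(2) Suppose that $[m]\cong1$ on the homotopy category, with $m$ odd. Then $t[m]\cong t$, so \eqref{rotation} gives $2\kappa(t)=\sum_{i=0}^{m-1}(-1)^i\kappa(t_{\partial t[i]})$ in $\Lambda_{\mathrm{univ}}$, where $X\mapsto\kappa(t_X)$ is extended additively to $K$. Apply $r[W,-]$ and $\tr$ to this equation. It follows that we may take $\Lambda=0$ and
$$\{Y,X\}=-\frac12\sum_{i=0}^{m-1}(-1)^i\dim\Hom(Y[i],X),\qquad\psi(X)=-\frac12\sum_{i=0}^{m-1}(-1)^i\tr(t_{X[i]}).$$
\end{example}

From now on we fix any regularization.

\begin{Cor}\label{reduction}
Let $\Phi$ be a linear combination of ranks and of values of $\{\,,\}$ and $\psi$. Assume that the arguments are linear combinations of pairs $(W,\mu)$ and of elements $\rho(F)$, with $W$ and $F$ coming from $\mU$. Suppose that, after expansion, the values which involve no $\rho(F)$ cancel by \emph{(R1)}. Then it suffices to prove $\Phi=0$ in the bounded case, for the regularization of Example \ref{examples}(1).
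\end{Cor}
\begin{proof}
By (R1)--(R3), the remaining terms are linear combinations of ranks. These combinations depend neither on the regularization nor on the labels $\mu$. Apply Lemma \ref{cutoff}.
\end{proof}

\subsection{Counting flags}
Let $\mf(X_1,\dots,X_n)$ be the homotopy fibre over $(X_1,\dots,X_n)$ of the map $S_n\to S_1^n$ which takes subquotients. Thus $\pi_0\mf(X,Y)=\Ext^1(Y,X)$. For a self-dual object $Y$, let $\mf(X_1,\dots,X_m;Y)$ be the corresponding fibre of $R_m\to S_1^m\times R_0$. It is the space of homotopy fixed points of $\mf(X_1,\dots,X_m,Y,DX_m,\dots,DX_1)$.

For a point $F$ of any of these spaces $Z$ we define a complex $\fg_Z(F)$.
\begin{itemize}
\item For $Z=S_n$ it is the endomorphism complex of the diagram $F$.
\item For $Z=\mf(X_1,\dots,X_n)$ it is the fibre of the map from that complex to $\bigoplus_i[X_i,X_i]$. It is an iterated extension of the $[X_j,X_i]$ with $i<j$.
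\item For a space of self-dual flags, taking adjoints is an involution $\dagger$ of the complex just defined, and $\fg_Z(F)$ is its $(-1)$-eigenspace.
\end{itemize}
We omit $Z$ when it is one of the fibres $\mf$. For $t\in\mf(X,Y)$ we have $\fg(t)=[Y,X]$. For $s\in\mf(X;Y)$, the involution exchanges $[Y,X]$ with $[DX,Y]$, so there is a fibre sequence
$$[DX,X]^-\longrightarrow\fg(s)\longrightarrow[Y,X].$$
We denote its rank $c_0$ by $r(s)$. In the bounded case,
\begin{equation}\label{rs}
r(s)-\langle Y,X\rangle-\langle X\rangle_-=-\langle\fg(s)\rangle .
\end{equation}

\begin{lemma}\label{homotopy}
\begin{enumerate}
\item The group $\pi_1(Z,F)$ is finite, and there are natural isomorphisms $\pi_i(Z,F)\cong H^{1-i}\fg_Z(F)$ for $i\ge2$.
\item If $Z$ is one of the fibres $\mf$, then $\pi_0Z$ is finite and $|\pi_1(Z,F)|=|H^0\fg(F)|$.
\item The map $\pi_0\mf(X;Y)\to\pi_0\mf(X,Y,DX)$ is injective.
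\end{enumerate}
\end{lemma}
\begin{proof}
The loop space of $S_n$ at $F$ is the space of automorphisms of $F$. It is a union of components of $\Omega^\infty\fg_{S_n}(F)$, and translation by the identity gives (1). Likewise, the loop space of $\mf(X_1,\dots,X_n)$ is $1+\Omega^\infty\fg(F)$. So its fundamental group is $1+N$ for the nilpotent algebra $N=H^0\fg(F)$. Its set of components is finite by induction on $n$, since all groups $\Ext^1$ are finite.

At a self-dual flag, $C_2$ acts on the loop space by $g\mapsto(g^\dagger)^{-1}$. Hence it acts on $\pi_i$ by $-\dagger$ for $i\ge2$. These groups have odd order, so their higher $C_2$-cohomology vanishes. Going up the Postnikov tower, we see that for $i\ge2$ the group $\pi_i$ of the homotopy fixed points is the group of invariants, and that $\pi_0$ and $\pi_1$ can be computed in the fundamental groupoid. This proves (1).

For the fibres $\mf$, the group $1+N$ also has odd order. So each stable component contains exactly one component of fixed points, whose fundamental group is $\{g\in1+N\mid g^\dagger g=1\}$. The Cayley transform $z\mapsto(1+z)(1-z)^{-1}$ identifies this set with $N^-$. This proves (2) and (3).
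\end{proof}

Cutting a polygon along a diagonal expresses the category of flags as a fibre product of categories of shorter flags over $\mc$ \cite[Section 7.3]{DK}. Cut the square along either diagonal. Cut the hexagon along $14$, or along both $02$ and $35$. The last two decompositions are $C_2$-equivariant, and homotopy fixed points preserve fibre products. We obtain fibre sequences
\begin{align}
\mf(|t|,X_3)&\to\mf(X_1,X_2,X_3)\to\mf(X_1,X_2)\ni t,\label{f1}\\
\mf(X_1,|t|)&\to\mf(X_1,X_2,X_3)\to\mf(X_2,X_3)\ni t,\label{f2}\\
\mf(X_1;|s|)&\to\mf(X_1,X_2;Y)\to\mf(X_2;Y)\ni s,\label{f3}\\
\mf(|t|;Y)&\to\mf(X_1,X_2;Y)\to\mf(X_1,X_2)\ni t.\label{f4}
\end{align}
By definition we also have
\begin{equation}\label{f5}
\mf(X;Y)\to R_1\to S_1\times R_0 .
\end{equation}
Let $Z'\to Z\to Z''$ be one of these five sequences. At each point $z$ of $Z'$, the complexes $\fg_{Z'}$, $\fg_Z$, $\fg_{Z''}$ form a fibre sequence, because the fibre products above hold for categories. Let $c_j(z)$ be its ranks.

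\begin{lemma}\label{counting}
The number of components of $Z'$ which map to the component of $z$ in $Z$ is
$$\frac{|\pi_1Z'|\,|\pi_1Z''|}{|\pi_1Z|}\,q^{-c_{-1}(z)} .$$
For \eqref{f1}--\eqref{f4} this number is $q^{c_0(z)}$.
\end{lemma}
\begin{proof}
These components form an orbit of $\pi_1Z''$, and the stabilizer is the image of $\pi_1Z$. The kernel of $\pi_1Z\to\pi_1Z''$ is the quotient of $\pi_1Z'$ by the cokernel of $\pi_2Z\to\pi_2Z''$. By Lemma \ref{homotopy}(1), that cokernel has order $q^{c_{-1}(z)}$. The last assertion follows from Lemma \ref{homotopy}(2) and
\begin{equation}\label{h0}
\dim H^0\fg_{Z'}+\dim H^0\fg_{Z''}-\dim H^0\fg_Z=c_{-1}(z)+c_0(z).\qedhere
\end{equation}
\end{proof}

\subsection{The Hall module}
Let $\mh(\mc)$ be the complex vector space with basis $u_x$, where $x=(X,\lambda)$, $X$ is an isomorphism class and $\lambda\in\Lambda$. For $y=(Y,\mu)$ put
\begin{equation}\label{product}
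u_xu_y=q^{\{y,x\}}\sum_{t\in\pi_0\mf(X,Y)}u_{x+y+\rho(t)} .
\end{equation}
For the canonical regularization, this is the product of \cite{CDX} with a finer group of labels. Example \ref{examples}(1) gives To\"en's algebra in the dual basis. Example \ref{examples}(2) gives the algebra of Xu and Chen after a rescaling of the basis, as one sees by applying \cite[Corollary 2.3]{XC} to a triangle and to its rotation.

Let $\mm(\mc)$ be the complex vector space with basis $\xi_y$, where $y=(Y,\mu)$, $Y$ is an isometry class of self-dual objects and $\mu=D\mu\in\Lambda$. We also write $y$ for its image in $G$, so that $Dy=y$. For $s\in\mf(X;Y)$ put
$$y_s=(|s|,\ \mu+\lambda+D\lambda+\kappa(s)).$$
The image of $y_s$ in $G$ is $y+x+Dx+\rho(s)$. Define
\begin{equation}\label{action}
u_x\,\xi_y=q^{\{y,x\}+\{x\}}\sum_{s\in\pi_0\mf(X;Y)}q^{r(s)}\,\xi_{y_s}.
\end{equation}
The sum is finite by Lemma \ref{homotopy}.

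\begin{theorem}\label{module}
The product \eqref{product} is associative with unit $u_{(0,0)}$, and \eqref{action} makes $\mm(\mc)$ a module over $\mh(\mc)$.
\end{theorem}
\begin{proof}
The assertions about the unit are clear. We compare $u_{x_1}(u_{x_2}\xi_y)$ with $(u_{x_1}u_{x_2})\xi_y$. A point $z$ of $\mf(X_1,X_2;Y)$ determines flags $s_2\in\mf(X_2;Y)$ and $s_1\in\mf(X_1;|s_2|)$ through \eqref{f3}. It determines $t\in\mf(X_1,X_2)$ and $s\in\mf(|t|;Y)$ through \eqref{f4}. We have
$$\kappa(s_1)+\kappa(s_2)=\kappa(z)=\kappa(t)+D\kappa(t)+\kappa(s).$$
So by Lemma \ref{counting} both expressions are sums over $z\in\pi_0\mf(X_1,X_2;Y)$, and $z$ contributes a multiple of the same basis vector to each. The two coefficients are $q^{a}$ and $q^{b}$, where
\begin{align*}
a={}&\{y,x_2\}+\{x_2\}+r(s_2)+\{y+x_2+Dx_2+\rho(s_2),x_1\}+\{x_1\}+r(s_1)+c_0,\\
b={}&\{x_2,x_1\}+\{y,x_1+x_2+\rho(t)\}+\{x_1+x_2+\rho(t)\}+r(s)+c_0' .
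\end{align*}
Here $c_0$ and $c_0'$ are the ranks for \eqref{f3} and \eqref{f4}. The terms of $a-b$ that are not ranks and do not involve $\rho$ cancel, because $\{x_1+x_2\}=\{x_1\}+\{x_2\}+\{Dx_2,x_1\}$. By Corollary \ref{reduction} we may pass to the bounded case. There \eqref{rs} and \eqref{c0} give
$$a=-\langle\fg(s_2)\rangle-\langle\fg(s_1)\rangle+c_0=-\langle\fg(z)\rangle=-\langle\fg(t)\rangle-\langle\fg(s)\rangle+c_0'=b .$$

For associativity we use \eqref{f1} and \eqref{f2} in the same way. A point $z$ of $\mf(X_1,X_2,X_3)$ contributes to the two triple products with the exponents
$$\{x_2,x_1\}+\{x_3,x_1+x_2+\rho(z_{012})\}+c_0,\qquad\{x_3,x_2\}+\{x_2+x_3+\rho(z_{123}),x_1\}+c_0'.$$
Corollary \ref{reduction} applies to their difference, and in the bounded case both equal $-\langle\fg(z)\rangle$.
\end{proof}

\subsection{Unitarity}
For $x=(X,\lambda)$ put $X^*=DX[-1]$ and
$$x^*=-Dx-\rho(t_{X^*})=(X^*,\ -D\lambda-\kappa(t_{X^*})).$$
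Extend $u_x^*=u_{x^*}$ antilinearly to $\mh(\mc)$. Let $o(Y)=\dim H^0[DY,Y]^-$. Define a positive definite Hermitian form on $\mm(\mc)$ by declaring the $\xi_y$ orthogonal, with
\begin{equation}\label{norm}
(\xi_y\,|\,\xi_y)=|O(Y)|\;q^{-o(Y)-\{y\}} .
\end{equation}
In Example \ref{examples}(1), this is the inverse of the homotopy cardinality of the component of $Y$ in $R_0$.

\begin{theorem}\label{unitary}
The map $*$ is an anti-involution of $\mh(\mc)$, and $(a\xi\,|\,\eta)=(\xi\,|\,a^*\eta)$ for all $a\in\mh(\mc)$ and $\xi,\eta\in\mm(\mc)$.
\end{theorem}
\begin{proof}
Since $Dt_{X^*}=t_X$, we have $x^{**}=x$. The map $t\mapsto t^*=(Dt)[-1]$ is a bijection from $\pi_0\mf(X,Y)$ to $\pi_0\mf(Y^*,X^*)$. The second formula of \eqref{rotation}, applied to $t^*$, gives $(x+y+\rho(t))^*=y^*+x^*+\rho(t^*)$. By (R1) and (R2),
$$\{x^*,y^*\}=\{y,x\}+r[t_{X^*},DY]-r[X^*,t_{Y^*}].$$
Both ranks equal $\dim\Hom(X^*,DY)$. Hence $(u_xu_y)^*=u_y^*u_x^*$.

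We now reverse a surgery. A flag $s$ of length $3$ is equivalent to the bicartesian square
$$\begin{array}{ccc}s_{02}&\longrightarrow&s_{03}\\ \downarrow&&\downarrow\\ s_{12}&\longrightarrow&s_{13}.\end{array}$$
The duality exchanges the corners $02$ and $13$ and fixes the other two. It therefore commutes with the reflection that exchanges $12$ and $03$. So this reflection is an involution $s\mapsto s^*$ of $R_1$, and $\fg_{R_1}(s^*)=\fg_{R_1}(s)$. If $s$ has subquotients $X,Y,DX$ and total object $Y'$, then $s^*$ has subquotients $X^*,Y',DX^*$ and total object $Y$. With $L=s_{02}$,
\begin{align*}
\kappa(s)&=\kappa(X\to L\to Y)+\kappa(L\to Y'\to DX),\\
\kappa(s^*)&=\kappa(X^*\to L\to Y')+\kappa(L\to Y\to X[1]).
\end{align*}
By \eqref{rotation}, $\kappa(s)+\kappa(s^*)=\kappa(t_X)+\kappa(t_{X^*})$. Consequently $s$ and $x$ take $y$ to $y'=(Y',\mu')$ if and only if $s^*$ and $x^*$ take $y'$ to $y$.

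Apply Lemma \ref{counting} and \eqref{h0} to \eqref{f5}, where $\fg_{Z''}=[X,X]\oplus[DY,Y]^-$. This gives
$$(u_x\xi_y\,|\,\xi_{y'})=\sum_s\frac{|\Aut X|\,|O(Y)|\,|O(Y')|}{|\pi_1(R_1,s)|}\cdot\frac{|H^0\fg_{R_1}(s)|}{|\End X|\,q^{o(Y)+o(Y')}}\;q^{\Delta(s)},$$
where $s$ runs over the components of $R_1$ that take $y$ to $y'$ by means of $x$, and
$$\Delta(s)=\{y,x\}+\{x\}-\{y'\}+r(s)+c_0(s).$$
There is the same formula for $(u_{x^*}\xi_{y'}\,|\,\xi_y)$, with
$$\Delta(s^*)=\{y',x^*\}+\{x^*\}-\{y\}+r(s^*)+c_0(s^*).$$
The two fractions are unchanged when $s$ is replaced by $s^*$, and all the coefficients are real. So it remains to prove $\Delta(s)=\Delta(s^*)$.

Substitute $y'=y+x+Dx+\rho(s)$ and $x^*=-Dx-\rho(t_{X^*})$. Put $y''=y+x+Dx$. Since $Dy=y$,
$$\{y''\}=\{y\}+\{x\}+\{y,x\}+\{Dx\}+\{y+Dx,Dx\},\qquad\{Dx\}+\{-Dx\}=\{x,Dx\}.$$
Therefore $\{y,x\}+\{x\}-\{y''\}=\{y'',-Dx\}+\{-Dx\}-\{y\}$. This is the cancellation required by Corollary \ref{reduction}, so we may pass to the bounded case. There \eqref{rs} and \eqref{c0} give
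$$\Delta(s)=-\langle\fg(s)\rangle+\langle Y'\rangle_-+c_0(s)=\langle X,X\rangle+\langle Y\rangle_-+\langle Y'\rangle_--\langle\fg_{R_1}(s)\rangle .$$
As $\langle X^*,X^*\rangle=\langle X,X\rangle$, the right side is the same for $s$ and $s^*$.
\end{proof}

The self-dual objects $Y$ and $|s|$ have the same Witt class. So $\mm(\mc)$ is an orthogonal sum of submodules indexed by the Witt group of $\mc$. The whole module is faithful under a simple condition.

\begin{Prop}\label{faithful}
Suppose that $z=0$ is the only element of $G$ such that $Dz=-z$ and $\{w,z\}=\{z,w\}$ for all $w\in G$. Then $\mm(\mc)$ is a faithful $\mh(\mc)$-module.
\end{Prop}
\begin{proof}
Let $a=\sum_xa_xu_x$ be a nonzero element which acts as zero. Let $W$ be the direct sum of the objects $DX$ with $a_x\ne0$, and put $\omega(V)=\dim\Hom(W,V)$. For such an $X$ and for $s\in\mf(X;Y)$, the long exact sequences give
$$\omega(|s|)\le\omega(Y)+\omega(X\oplus DX).$$
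If equality holds, the identity of $DX$ lifts to $|s|$, so the triangle $s_{023}$ splits. Then $s_{123}$ splits, and so does its dual $s_{012}$. By Lemma \ref{homotopy}(3), $s$ is the split flag, for which $r(s)=0$ and $\rho(s)=0$.

Choose $x_0$ with $a_{x_0}\ne0$ and $\omega(X_0\oplus DX_0)$ maximal. Let $w=(V,\nu)$, with $V$ any object, and let $y=w+Dw$ carry the hyperbolic form. Add up the coefficients in $a\xi_y$ of the basis vectors whose image in $G$ is $y+x_0+Dx_0$. Only split flags contribute, so
$$\sum_{x+Dx=x_0+Dx_0}a_x\,q^{\{x\}}\,q^{\{w+Dw,x\}}=0\qquad\text{for all }w.$$
The difference $z$ of two distinct indices in this sum is nonzero and satisfies $Dz=-z$. Hence $\{w+Dw,z\}=\{w,z\}-\{z,w\}$, which is nonzero for some $w$. Thus the functions $w\mapsto q^{\{w+Dw,x\}}$ are distinct characters of a monoid. They are linearly independent, a contradiction.
\end{proof}

\section{Hall modules for root categories of quivers with involution}

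In this section we first give an explicit regularization of the root category. We then identify the two Hall modules in terms of the quantum group.

\subsection{The root category and its dualities}
Let $Q$ be a finite acyclic quiver with vertex set $I$, and let $\sigma$ be an involution of $Q$ which reverses the arrows. Let $\ma$ be the category of finite dimensional representations of $Q$ over $k$. It has the exact duality $(M^\vee)_i=(M_{\sigma i})^*$. Write $S_i$ for the simple objects, $\alpha_i$ for their dimension vectors, and $\chi$ for the Euler form. The Cartan matrix is $a_{ij}=\chi(\alpha_i,\alpha_j)+\chi(\alpha_j,\alpha_i)$.

Let $\mr$ be the derived category of $\mathbb Z/2$-graded complexes over $\ma$. It is the root category $D^b(\ma)/[2]$; see \cite{PX1997}. Every object is of the form $X=X_0\oplus X_1[1]$ with $X_0,X_1\in\ma$, and we put $\hat X=\udim X_0-\udim X_1$. For $M,N\in\ma$, the complex $[M,N]$ is the periodization of $\mathrm{RHom}_\ma(M,N)$. We consider two dualities on $\mr$:
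$$DX=X^\vee\quad(\text{the \emph{even} duality}),\qquad DX=X^\vee[1]\quad(\text{the \emph{odd} duality}).$$
Both are $\mathbb Z/2$-graded, so the numbers
$$T^j(X)=\dim H^j[DX,X]^+-\dim H^j[DX,X]^-$$
and $\tr_j(t)$ depend only on the parity of $j$. We have $T^j(\partial t)=\tr_{j-1}(t)+\tr_j(t)$. Hence $T^0-T^1$ is additive on triangles, and $T^0(X)-T^1(X)=e(\hat X)$ for a linear form $e$ on $\mathbb Q^I$. Put $e_i=e(\alpha_i)$.

\begin{lemma}\label{generators}
The group $\Lambda_{\mathrm{univ}}$ of $\mr$ is generated by the short exact sequences of $\ma$ and the triangles $t_X$.
\end{lemma}
\begin{proof}
Let $\Lambda'$ be the subgroup they generate. By \eqref{rotation}, membership of a triangle in $\Lambda'$ is unchanged by rotation. Let $t=(X\to L\to Y)$. If $Y=Y'\oplus Y''$, then \eqref{octahedron} writes $\kappa(t)$ as a sum for two triangles ending in $Y'$ and $Y''$. So after a shift we may assume $Y\in\ma$. The flag $X_1[1]\to X\to L$ gives
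$$\kappa(t)=\kappa(X_0\to M\to Y)+\kappa(X_1[1]\to L\to M).$$
The first triangle is a short exact sequence of $\ma$. The second is a rotation of $(M\to N\to\operatorname{Cone}f)$ for a morphism $f:M\to N=X_1$ of $\ma$. Finally, consider the flag $M\to\im f\to N$ in $D^b(\ma)$. Its triangle $123$ splits because $\Ext^2_\ma=0$. Its triangles $012$ and $023$ are short exact sequences up to rotation. So its triangle $013$ lies in $\Lambda'$.
\end{proof}

Put $\Lambda=\mathbb Q^I$, with $D=-\sigma$ in the even case and $D=\sigma$ in the odd case. For $t=(X\to L\to Y)$, the cohomology sequence has connecting maps $Y_1\to X_0$ and $Y_0\to X_1$. Set
$$\kappa(t)=\udim\im(Y_1\to X_0)-\udim\im(Y_0\to X_1).$$
In particular $\kappa(t_X)=\hat X$. For $x=(X,\lambda)$ and $y=(Y,\mu)$ set
\begin{gather*}
b(Y,X)=\tfrac12\sum_{j=0,1}\big(\dim\Hom_\ma(Y_j,X_j)+\dim\Ext^1_\ma(Y_j,X_j)\big),\\
\{y,x\}=-b(Y,X)+\tfrac12\chi(\mu,\hat X)-\tfrac12\chi(\hat Y,\lambda),\\
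\psi(x)=-T^0(X)-e(\lambda)\quad(\text{even}),\qquad\psi(x)=-e(\lambda)\quad(\text{odd}).
\end{gather*}

\begin{Prop}\label{rootreg}
These data are a regularization of $\mr$.
\end{Prop}
\begin{proof}
Let $P_i$ be the projective cover of $S_i$. The $i$th coordinate of $\kappa(t)$ is $r[P_i[1],t]-r[P_i,t]$, so $\kappa$ factors through $\Lambda_{\mathrm{univ}}$. The identities $\kappa(Dt)=D\kappa(t)$ and (R1) follow from exactness of $\vee$ and from $\chi(\sigma\lambda,\sigma\mu)=\chi(\mu,\lambda)$. It is enough to check (R2) and (R3) on the generators of Lemma \ref{generators}.

Let $t$ be a short exact sequence of $\ma$. Then $\kappa(t)=0$, and $b(Y,\partial t)$ is the rank of the connecting map for $\Hom_\ma(Y_0,-)$. This rank is $r[Y,t]$, which proves (R2). The filtered complex $[Dt,t]$ is the periodization of one whose subquotients have cohomology in degrees $0,1$ in the even case, and in degrees $1,2$ in the odd case. In the even case we get $\tr_{-1}(t)=0$, so $\tr(t)=T^0(\partial t)$. In the odd case we get $\tr(t)=0$. This proves (R3).

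For $t_X$ we have
$$\{y,\rho(t_X)\}=b(Y,X\oplus X[1])-\tfrac12\chi(\hat Y,\hat X)=\dim\Hom(Y,X[1])=r[Y,t_X].$$
The middle equality is checked for $X$ and $Y$ in $\ma$ or $\ma[1]$. By the sign rule, $T^j(X[1])=-T^{j+2}(X)$. In the bounded case this gives $\tr(t_X)=\vartheta(X)+\vartheta(X[1])=T^1(X)-T^2(X)$, and by Lemma \ref{cutoff} the outer equality holds in general. So $\tr(t_X)=-e(\hat X)=\psi(\rho(t_X))$.
\end{proof}

Let $v=\sqrt q$, and let $U=U^+U^0U^-$ be the quantum group of $(a_{ij})$ over $\mathbb C$ at $v$. It has generators $E_i,F_i,K_i^{\pm1}$. For $M\in\ma$ put
$$u_M^+=u_{(M,-\hat M/2)},\qquad u_M^-=u_{(M[1],\hat M/2)},\qquad k_\lambda=u_{(0,\lambda)}.$$
The embedding in the next statement is Bridgeland's \cite{Bridgeland} in our normalization; see also \cite{Zhang,CDX}.

\begin{Prop}\label{embedding}
Let $\gamma=v^{1/2}/(q-1)$. The assignment $E_i\mapsto\gamma u^+_{S_i}$, $F_i\mapsto-\gamma u^-_{S_i}$, $K_i\mapsto k_{-\alpha_i}$ embeds $U$ in $\mh(\mr)$. The image is stable under $*$, and
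\begin{align*}
&E_i^*=-F_{\sigma i},&&F_i^*=-E_{\sigma i},&&K_i^*=K_{\sigma i}&&(\text{even}),\\
&E_i^*=E_{\sigma i},&&F_i^*=F_{\sigma i},&&K_i^*=K_{\sigma i}^{-1}&&(\text{odd}).
\end{align*}
\end{Prop}
\begin{proof}
Formula \eqref{product} gives $k_\lambda k_\mu=k_{\lambda+\mu}$ and
\begin{gather*}
k_\lambda u_x=v^{-\chi(\hat X,\lambda)-\chi(\lambda,\hat X)}u_xk_\lambda,\qquad[u^+_{S_i},u^-_{S_j}]=\delta_{ij}(q-1)(k_{\alpha_i}-k_{-\alpha_i}),\\
u^\pm_Mu^\pm_N=\frac{v^{\chi(\hat N,\hat M)}}{|\Hom(N,M)|}\sum_{\delta\in\Ext^1(N,M)}u^\pm_{L_\delta}.
\end{gather*}
The last formula is the product of the twisted Hall algebra of $\ma$. By the theorem of Ringel and Green \cite{Ringel,Green}, in the form used in \cite{Bridgeland}, the classes of the simple objects satisfy the quantum Serre relations and generate a copy of $U^\pm$. So we have a homomorphism which is injective on $U^+$, $U^0$ and $U^-$. The product $u_M^+k_\lambda u_N^-$ is a nonzero multiple of $u_{(M\oplus N[1],\,\lambda+(\hat N-\hat M)/2)}$ plus terms of smaller total dimension. These products are therefore linearly independent, and the homomorphism is injective. The formulas for $*$ follow from $x^*=(X^*,-D\lambda-\widehat{X^*})$.
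\end{proof}

\subsection{Real forms}
The even $*$-structure quantizes the real form whose Cartan involution is $E_i\mapsto-E_{\sigma i}$, $F_i\mapsto-F_{\sigma i}$. For $Q$ of type $A_n$ this is $\mathfrak{sl}(n+1,\mathbb R)$.

\begin{theorem}\label{even}
For the even duality, $\mm(\mr)$ is a unitary representation of $U$ with $E_i^*=-F_{\sigma i}$ and $K_i^*=K_{\sigma i}$. If $Q$ is connected and $(a_{ij})$ is invertible, then it is a faithful representation of $\mh(\mr)$, and hence of $U$.
\end{theorem}
\begin{proof}
The first assertion follows from Theorem \ref{unitary} and Proposition \ref{embedding}. For the second we use Proposition \ref{faithful}. Let $z=(Z_0+Z_1[1],\lambda)$ satisfy $Dz=-z$ and $\{w,z\}=\{z,w\}$ for all $w$. Here $Z_0$ and $Z_1$ lie in the split Grothendieck group of $\ma$. Taking $w=(M[j],0)$ with $M\in\ma$, we find that
$$M\longmapsto\dim\Hom_\ma(M,Z_j)-\dim\Hom_\ma(Z_j,M)$$
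depends linearly on $\udim M$. Evaluate this function on $\tau N+N-E$, for an almost split sequence $0\to\tau N\to E\to N\to0$. The two terms are the multiplicities of $\tau N$ and of $N$ in $Z_j$, each multiplied by $\dim(\End N/\operatorname{rad})$. Hence the multiplicities in $Z_j$ are constant on $\tau$-orbits.

Since the Cartan matrix is invertible, $Q$ is wild or Dynkin. If $Q$ is wild, every $\tau$-orbit is infinite \cite[Chapter VIII]{ARS}, so $Z_j=0$. Suppose that $Q$ is Dynkin. No arrow has both ends fixed by $\sigma$, so $Q$ has type $A_n$ and $\sigma$ is the flip. The orbit of $P_i$ then ends in the injective hull of $S_{\sigma i}$ \cite[Section 6.5]{Gabriel}, which is $P_i^\vee$. As $\vee$ inverts $\tau$, it preserves each orbit. So $Z_j^\vee=Z_j$, and $Dz=-z$ again gives $Z_j=0$.

Now the condition on $z$ says that $\chi(\alpha_i,\lambda)+\chi(\lambda,\alpha_i)=0$ for all $i$. Hence $\lambda=0$.
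\end{proof}

The generalized Kronecker quivers with at least three arrows are examples of indefinite type.

\begin{remark}
If $X$ and $Y$ lie in $\ma$, so does every flag in $\mf(X;Y)$. Thus the $u_{(X,0)}$ with $X\in\ma$ preserve the span of the $\xi_{(Y,0)}$ with $Y\in\ma$. By Lemma \ref{counting}, their matrix coefficients there count isotropic subobjects. Up to a rescaling of bases and a twist by the Euler form, this subspace is Young's Hall module \cite{Young}. Theorem \ref{even} enlarges it to a representation of the whole quantum group.
\end{remark}

\subsection{Quantum symmetric spaces}
Now take the odd duality, and write $\xi_0=\xi_{(0,0)}$. Put
$$c_j=v^{-1-(a_{j,\sigma j}+e_j-e_{\sigma j})/2}.$$
Given scalars $s_j$ with $s_j=0$ for $\sigma j\ne j$, let $U^\imath\subset U$ be the subalgebra generated by
$$B_j=F_j+c_jE_{\sigma j}K_j^{-1}+s_jK_j^{-1},\qquad K_jK_{\sigma j}^{-1}\qquad(j\in I).$$
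If $a_{j,\sigma j}=0$, then $e_j=e_{\sigma j}=0$, so $c_j=c_{\sigma j}$. Also, two vertices fixed by $\sigma$ are never adjacent. So the parameters are admissible, and $U^\imath$ is a quasi-split quantum symmetric pair coideal subalgebra in the sense of \cite{Letzter,Kolb}.

\begin{theorem}\label{odd}
\begin{enumerate}
\item The vectors $u_M^+k_\lambda\xi_0$ form a basis of $\mm(\mr)$. Here $M$ runs over the isomorphism classes of $\ma$, and $\lambda$ over representatives of $\Lambda/(1-\sigma)\Lambda$.
\item For suitable $s_j$, the algebra $U^\imath$ acts on $\xi_0$ by a character $\theta$, and
$$U\otimes_{U^\imath}\mathbb C_\theta\longrightarrow U\xi_0$$
is an isomorphism.
\end{enumerate}
In particular, the induced module has a positive definite Hermitian form which is invariant for $E_i^*=E_{\sigma i}$, $F_i^*=F_{\sigma i}$, $K_i^*=K_{\sigma i}^{-1}$.
\end{theorem}
\begin{proof}
Let $\varphi:DY\to Y$ be a symmetric isomorphism. Write $\varphi=\varphi_0+\varphi_1$, where $\varphi_0$ consists of the components in $\Hom_\ma$ and $\varphi_1$ of those in $\Ext^1_\ma$. The latter components form an ideal of square zero. So $\varphi_0$ is invertible, and $1-\frac12\varphi_1\varphi_0^{-1}$ carries $\varphi$ to $\varphi_0$. As $D$ exchanges $\ma$ and $\ma[1]$, the form $\varphi_0$ is hyperbolic. Thus the self-dual objects are the $H(M)=M\oplus DM$ with $M\in\ma$, and $M$ is unique.

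A non-split flag in $\mf(M;0)$ has a nonzero connecting morphism in $\Ext^1(DM,M)=\Hom_\ma(M^\vee,M)$. Its total object is $H(M')$, where $M'$ is the cokernel of this morphism. So $u_{(M,\lambda)}\xi_0$ is a nonzero multiple of $\xi_{(H(M),\lambda+\sigma\lambda)}$ plus terms of smaller dimension. Since $1+\sigma$ identifies $\Lambda/(1-\sigma)\Lambda$ with $\Lambda^\sigma$, this proves (1).

By \eqref{action}, $k_\lambda\xi_0=v^{e(\lambda)}\xi_{(0,\lambda+\sigma\lambda)}$. In particular $K_jK_{\sigma j}^{-1}$ acts on $\xi_0$ by a scalar. Fix $j$, and put $i=\sigma j$ and $\beta=(\alpha_i+\alpha_j)/2$. For $x=(S_i,-\alpha_i/2)$ and $x'=(S_j[1],\alpha_j/2)$ we compute
$$\{x\}=-\tfrac14\big(\chi(\alpha_j,\alpha_i)+e_i\big),\qquad\{x'\}=-\tfrac14\big(\chi(\alpha_i,\alpha_j)-e_j\big),$$
and $\{(0,2\beta),x\}=\frac12(1+\chi(\alpha_j,\alpha_i))$. Non-split flags in $\mf(S_i;0)$ or $\mf(S_j[1];0)$ exist only if $i=j$. They have total object $0$, and $\kappa$ equals $\alpha_j$ or $-\alpha_j$ respectively. Hence
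\begin{align*}
u_{x'}\xi_0&=q^{\{x'\}}\big(\xi_{(H(S_i),\beta)}+n'\xi_0\big),\\
u_xk_{\alpha_j}\xi_0&=v^{e_j}q^{\{(0,2\beta),x\}+\{x\}}\big(\xi_{(H(S_i),\beta)}+n\,\xi_{(0,2\beta)}\big),
\end{align*}
where the integers $n,n'$ vanish unless $i=j$. The ratio of the two scalar factors is $c_j$, and $\xi_{(0,2\beta)}$ is a multiple of $K_j^{-1}\xi_0$. So $B_j\xi_0\in\mathbb C\xi_0$ for a suitable $s_j$, which is zero unless $i=j$. This defines $\theta$.

In the induced module, $F_j\otimes1$ lies in $U^+U^0\otimes1$. Moving an $E_i$ to the left of a monomial in the $F$'s produces only shorter monomials as error terms. By induction on length, the induced module equals $U^+U^0\otimes1$. It is therefore spanned by $U^+\mathbb C[K_j^{\pm1}\mid j\in J]\otimes1$, where $J$ is a set of representatives of the $\sigma$-orbits in $I$. The $\alpha_j$ with $j\in J$ are linearly independent modulo $(1-\sigma)\Lambda$. By (1) and Proposition \ref{embedding}, the space $U^+\mathbb C[K_j^{\pm1}\mid j\in J]$ maps injectively to $\mm(\mr)$. This proves (2). The last assertion follows from Theorem \ref{unitary}.
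\end{proof}

\begin{remark}
The quiver examples cover the diagram involutions which reverse some acyclic orientation. They do not include $\sigma=1$ on a diagram with an edge. Theorems \ref{module} and \ref{unitary} also apply to dualities which preserve no heart, such as $\mathrm{R}\mathcal Hom(-,\mathcal L)$ on the derived category or the root category of a smooth projective variety. It would be interesting to find the spectral decomposition of these modules, starting with the case of curves.
\end{remark}

\end{document}
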